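# Nehari's theorem fails on $\ell^p$: the sharp rate, and a criterion for nonnegative Hankel matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p<\infty$, $p\ne2$. We show that a bounded, even compact, Hankel operator on $\ell^p$ need not have a symbol that is an $\ell^p$-multiplier. The failure is as large as possible: for Hankel matrices of degree $n$, the best constant in Nehari's theorem has exact order $\log n$. Hartman's compactness theorem, Arveson's distance formula and the Carathéodory–Fejér theorem fail on $\ell^p$ as well. In the positive direction, we characterize the bounded and the compact Hankel matrices with nonnegative entries on every $\ell^p$, extending a theorem of C. Fefferman for $p=2$. We also settle a conjecture of Ehrhardt, Hagger and Virtanen on Toeplitz+Hankel operators on $H^1$.

## 1. Introduction

Throughout, $1<p<\infty$, $q=p/(p-1)$ and $s=\min(p,q)$. We identify a sequence $a=(a_k)_{k\in\mathbb Z}$ with the series $a(z)=\sum a_kz^k$. We write $\|a\|_r$ for the $\ell^r$ norm of its coefficients and $\langle a,b\rangle=\sum a_kb_k$ for the bilinear pairing. The Laurent and Hankel matrices of $a$ are
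$$L(a)=(a_{j-k})_{j,k\in\mathbb Z},\qquad H(a)=(a_{j+k+1})_{j,k\ge0}.$$
The multiplier algebra $M^p$ consists of the $a$ for which $\|a\|_{M^p}:=\|L(a)\|_{\ell^p\to\ell^p}$ is finite. Put
$$h_p(\psi)=\|H(\psi)\|_{\ell^p\to\ell^p},\qquad \nu_p(\psi)=\inf\{\|a\|_{M^p}: a_k=\psi_k\text{ for all }k\ge1\}.$$
Up to a reflection, $H(a)$ is a corner of $L(a)$, so $h_p\le\nu_p$. Hankel matrices are symmetric, so $h_p=h_q$. Let $C_p$ be the closure of the Laurent polynomials in $M^p$, and let $\overline{H_p^\infty}=\{a\in M^p:a_k=0\text{ for }k\ge1\}$.

### Previous results

Nehari [18] proved that $h_2=\nu_2$. Hartman [12] proved that, for $a\in M^2$, the operator $H(a)$ is compact on $\ell^2$ exactly when $a\in C_2+\overline{H_2^\infty}$. Both statements also hold, trivially, on $\ell^1$ and $\ell^\infty$.

Finding counterparts for the other exponents is the subject of Open Problems 2.12 and 2.56 of Böttcher and Silbermann [4]. The natural candidates are:

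* **(N)** $H(\psi)$ is bounded on $\ell^p$ if and only if $H(\psi)=H(a)$ for some $a\in M^p$.
* **(H)** For $a\in M^p$, $H(a)$ is compact on $\ell^p$ if and only if $a\in C_p+\overline{H_p^\infty}$.

The "if" parts are immediate. Ehrhardt, Hagger and Virtanen [9] reduced boundedness and compactness of Toeplitz+Hankel matrices on $\ell^p$ to these two open problems. Arnold, Le Merdy and Zadeh [1] described the bounded Hankel operators as a weak-* closed span and, on $L^p(\mathbb R_+)$, as a dual space. They also noted the lack of a Nehari-type description. To our knowledge, neither (N) nor (H) had been decided for any $p\in(1,\infty)\setminus\{2\}$.

For nonnegative entries and $p=2$, there is an explicit boundedness criterion due to C. Fefferman; see [3, 11, 20].

### New results

**Theorem 1.** *Let $p\ne2$. There is $c_p>0$ such that, for all $n\ge2$,*
$$c_p\log n\ \le\ \sup\Big\{\frac{\nu_p(\psi)}{h_p(\psi)}:\ 0\ne\psi=\sum_{k=1}^n\psi_kz^k\Big\}\ \le\ 1+\lceil\log_2n\rceil .$$

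The upper bound is elementary and uses the symbol $a=\psi$. Thus, in the worst case, the freedom to choose the coefficients $a_k$ with $k\le0$ gains only a constant factor.

There are also explicit counterexamples to (N) and (H) that work for all $p\neq 2$ at once.

**Theorem 2.**

*(a) Let $p\ne2$ and $\psi=\sum_{j\ge0}\lambda_jz^{2^j}$. Then $H(\psi)$ is compact on $\ell^p$ if and only if $\lambda\in\ell^s$, but it has a symbol in $M^p$ if and only if $\lambda\in\ell^1$. In particular, $\sum_{j\ge1}z^{2^j}/j$ disproves (N).*

*(b) There is an $a$, with $a_k=0$ for $k\le0$, such that for every $p\ne2$ we have $a\in M^p$, $H(a)$ is compact on $\ell^p$, and $a\notin C_p+\overline{H_p^\infty}$.*

The next theorem gives the correct criteria for nonnegative entries. For $\psi\ge0$ put
$$\sigma_r(\psi,m)=\Big(\sum_{k\ge1}\Big(\sum_{km\le l<(k+1)m}\psi_l\Big)^r\Big)^{1/r},\qquad[\psi]_r=\sup_{m\ge1}\sigma_r(\psi,m).$$

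**Theorem 3.** *For $1<p<\infty$ and $\psi\ge0$,*
$$\tfrac12[\psi]_s\le h_p(\psi)\le24[\psi]_s .$$
*Moreover, $H(\psi)$ is compact on $\ell^p$ if and only if $[\psi]_s<\infty$ and $\sigma_s(\psi,m)\to0$ as $m\to\infty$.*

For $p=2$ the boundedness criterion is Fefferman's. We do not obtain a criterion for arbitrary complex entries. Note that $h_p(z^na)\to\|a\|_{M^p}$ as $n\to\infty$ for every Laurent polynomial $a$, so a formula for $h_p$ in that generality would also describe the norm of $M^p$.

The proof of Theorem 1 also rules out $\ell^p$ versions, with any constant, of Arveson's distance formula [2] and of the Carathéodory–Fejér theorem, the simplest case of commutant lifting. For an $n\times n$ matrix $X$ acting on $\ell^p_n$, let $\beta(X)$ be the largest norm of a corner $(X_{jk})_{j\ge m>k}$. Let $d(X)$ be the distance from $X$ to the upper triangular matrices. Arveson's formula says that $d=\beta$ when $p=2$.

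**Corollary 4.** *Let $p\ne2$ and $n\ge2$.*

*(a) The best constant in $d(X)\le C\beta(X)$ lies between $c_p\log n$ and $\lceil\log_2n\rceil$.*

*(b) There is a lower triangular Toeplitz matrix $(b_{j-k})$ of norm $1$ on $\ell^p_n$ such that every power series beginning with $b_0+\dots+b_{n-1}z^{n-1}$ has $M^p$ norm at least $c_p\log n$.*

Finally, it is conjectured in [9, Section 3] that if $T(a)+H(b)$ is bounded (compact) on the Hardy space $H^1$, then so are both summands. In Section 7 we show that this is false for boundedness and true for compactness.

### Method and credits

Birkhoff–James orthogonality in $\ell^p$ is not symmetric when $p\ne2$ (see [14], and [6] for the related notion of $p$-inner functions). We use this to build norm-one functionals on $M^p$, of the kind studied by Herz [13], that equal $1$ at the identity and ignore all negative frequencies. They can be multiplied like Riesz products. Tensor powers were used against Nehari's theorem on the infinite polydisc by Ortega-Cerdà and Seip [19].

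To reach the sharp rate in one variable, we construct contractive multipliers that have small coefficients and yet nearly norm such a functional. This step uses dissipativity in the sense of Lumer and Phillips [16].

The proof of Theorem 3 uses no Fourier transform. It is a nonlinear variational version of the Bellman function proof of the Carleson embedding theorem [17].

## 2. Elementary estimates

**Lemma 5.** *Let $\psi$ be a polynomial with $\psi_0=0$, and let $A,B\ge1$ be integers.*

1. $h_p(\psi(z^A))=h_p(\psi)$.
2. *If $w$ is a polynomial in $z^{-1}$, then $h_p(w\psi)\le\|w\|_{M^p}h_p(\psi)$.*
3. $h_p(z\psi)\le h_p(\psi)+\|\psi\|_s$.
4. *If $\deg\psi\le B$, then $h_p(\psi(z)+\psi(z^B))\le h_p(\psi)+2\|\psi\|_s$.*

*Proof.* (1) Write $j=Aj'+i$ and $k=Ak'+i'$ with $0\le i,i'<A$. Then $A$ divides $j+k+1$ exactly when $i+i'=A-1$, and in that case $j+k+1=A(j'+k'+1)$. Hence $H(\psi(z^A))=H(\psi)\otimes J_A$, where $J_A$ is the $A\times A$ reversal permutation.

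(2) We have $H(w\psi)=(w_{j-k})_{j,k\ge0}\,H(\psi)$, and the first factor is a submatrix of $L(w)$.

(3) The matrix $H(z\psi)$ is $H(\psi)$ with one extra row, whose norm as a functional is $\|\psi\|_q\le\|\psi\|_s$.

(4) Let $H'$ be $H(\psi)$ with its zeroth row and column replaced by zeros. Then $\|H'\|\le h_p(\psi)$ and $\|H(\psi)-H'\|\le\|\psi\|_q+\|\psi\|_p$. By the proof of (1), the matrix to be estimated is within $2\|\psi\|_s$ of $H(\psi)+H'\otimes J_B$. These two summands are supported in $[0,B)^2$ and $[B,\infty)^2$ respectively, so their sum has norm $h_p(\psi)$. ∎

**Proof of the upper bound in Theorem 1.** Let $m=\lceil\log_2n\rceil$, and suppose $0<j-k\le n$. There are two possibilities. Either $k$ and $j$ lie in the left and right halves of a dyadic interval of length $2^i$, for a unique $1\le i\le m$, or they lie in adjacent dyadic intervals of length $2^m$.

This splits $L(\psi)$ into $m+1$ matrices. Each consists of blocks $(\psi_{j-k})_{j\in I',k\in I}$, where $I'$ is an interval immediately to the right of $I$, and different blocks share no rows or columns. After its columns are reversed, each block is a submatrix of $H(\psi)$. Hence $\|\psi\|_{M^p}\le(m+1)h_p(\psi)$. ∎

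## 3. One-sided test functionals

In Sections 3 and 4 we fix $p\ne2$. Constants may depend on $p$.

**Definition.** A polynomial $u$ is a *tester of length $B$* if, for some $d$, there are vectors $F_0,\dots,F_{B-1}\in\ell^p_d$ and $G_0,\dots,G_{B-1}\in\ell^q_d$ such that
$$\sum_k\|F_k\|_p^p=\sum_k\|G_k\|_q^q=\sum_k\langle F_k,G_k\rangle=1,\qquad\langle F_k,G_j\rangle=0\quad(j<k),$$
and
$$u(z)=\sum_{j,k}\langle F_k,G_j\rangle z^{j-k}.$$

Thus $u_0=1$ and $\deg u<B$. Padding with zero vectors increases the length at will. In particular, the constant $1$ is a tester of every length.

**Lemma 6.** *Let $u$ be a tester of length $B$.*

*(a) If $X$ is a $B\times B$ matrix with $X_{jk}=\psi_{j-k}$ for $j>k$, then $|\sum_{k\ge1}\psi_ku_k|\le2\|X\|_{\ell^p\to\ell^p}$. In particular,*
$$\Big|\sum_{k\ge1}\psi_ku_k\Big|\le2\nu_p(\psi).\tag{1}$$

*(b) If $v$ is a tester of length $A$, then $v(z)u(z^A)$ is a tester of length $AB$.*

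*Proof.* (a) For any $B\times B$ matrix $Y$, apply $Y$ in each of the $d$ coordinates and use Hölder's inequality. This gives $|\sum_{j,k}Y_{jk}\langle F_k,G_j\rangle|\le\|Y\|$. Take $Y=X-\operatorname{diag}X$, which has norm at most $2\|X\|$. For (1), let $X$ be a finite section of $L(a)$, where $H(a)=H(\psi)$.

(b) If $F'_i,G'_i$ represent $v$, assign the vectors $F'_i\otimes F_k$ and $G'_i\otimes G_k$ to the index $i+Ak$. Norms and pairings multiply. If $i'+Aj<i+Ak$, then $j<k$ or $i'<i$, so the required pairings vanish. ∎

We also use the following identity, which follows by comparing exponents. If $|k-l|<A$ whenever $w_k\ne0$ and $v_l\ne0$, then
$$\langle w(z)\varphi(z^A),\,v(z)u(z^A)\rangle=\langle w,v\rangle\langle\varphi,u\rangle.\tag{2}$$

For a real vector $x$, let $x^*=(\operatorname{sgn}(x_i)|x_i|^{p-1})_i$. If $\|x\|_p=1$, then $\|x^*\|_q=\langle x,x^*\rangle=1$. Define
$$K=\{(\langle y,x^*\rangle,\langle x,y^*\rangle):\ x,y\text{ real unit vectors in }\ell^p_d,\ d\ge1\}\subset[-1,1]^2,$$
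and put $\delta=\sup\{\alpha:(\alpha,0)\in K\}$.

**Lemma 7.** *The set $K$ is convex, $K=-K$, and $\delta>0$. There is $\gamma\in\mathbb R$ such that*
$$\alpha-\gamma\alpha'\le\delta\qquad\text{for all }(\alpha,\alpha')\in K.\tag{3}$$

*Proof.* For convexity, use the direct sums $x=\theta^{1/p}x_1\oplus(1-\theta)^{1/p}x_2$ and $y=\theta^{1/p}y_1\oplus(1-\theta)^{1/p}y_2$. For symmetry, replace $y$ by $-y$.

Now take $x$ and $y$ proportional to $(2^{p-1},-1)$ and $(1,2)$. Then $\langle x,y^*\rangle=0$, while $\langle y,x^*\rangle$ is a nonzero multiple of $2^{(p-1)^2}-2$. This is nonzero because $p\ne2$. Hence $\delta>0$.

Since also $\pm(1,1)\in K$, the origin is an interior point of $K$. A supporting line at the boundary point $(\delta,0)$ therefore misses the origin, and it can be normalized as in (3). ∎

**Lemma 8.** *If $(\alpha,0)\in K$ and $N\ge2$, then $\sum_{k=0}^{N-1}(1-k/N)\alpha^kz^k$ is a tester of length $N$.*

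*Proof.* Choose unit vectors with $\langle y,x^*\rangle=\alpha$ and $\langle x,y^*\rangle=0$. For $0\le k<N$ put $\xi_k=x^{\otimes k}\otimes y^{\otimes(N-1-k)}$. The map $x\mapsto x^*$ respects tensor products. Hence $\langle\xi_k,\xi_j^*\rangle$ equals $\alpha^{j-k}$ for $j\ge k$ and $0$ for $j<k$. Take $F_k=N^{-1/p}\xi_k$ and $G_k=N^{-1/q}\xi_k^*$. ∎

Put $\kappa=\delta/4$. Taking $\alpha=\delta/2$ and $N=2$, and multiplying $F_1,G_1$ by $\bar\omega,\omega$ respectively, we obtain:
$$1+\kappa\omega z\ \text{ is a tester of length 2 whenever }|\omega|=1.\tag{4}$$

## 4. The sharp lower bound

The next lemma provides multipliers that shrink coefficient norms at almost no cost to the pairing with a tester.

**Lemma 9.** *There is a constant $C$ with the following property. For every sufficiently large integer $N$ there are an integer $A$, a real tester $V$ of length $A$, and a real Laurent polynomial $W$ such that:*

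1. $\log A\le CN\log N$;
2. *$\|W\|_{M^p}\le1$, $\ \|W\|_s\le\frac14$, and $\langle W,V\rangle\ge1-C/N$;*
3. *$W$ is supported in $(-A/2,A/2)$, and $|k-l|<A$ whenever $W_k\ne0$ and $V_l\ne0$.*

*Proof.* Let $S=L(z)$ be the shift and $Z=S-\gamma S^{-1}$. Let $f$ be a real, finitely supported unit vector of $\ell^p(\mathbb Z)$. Applying (3) to $x=f$ and $y=Sf$ gives $\langle Zf,f^*\rangle\le\delta$. By homogeneity and continuity, $\langle Zf,f^*\rangle\le\delta\|f\|_p^p$ for all real $f\in\ell^p(\mathbb Z)$. Thus $f_t=e^{tZ}f$ satisfies
$$\frac d{dt}\|f_t\|_p^p=p\langle Zf_t,f_t^*\rangle\le p\delta\|f_t\|_p^p .$$
Hence $\|e^{tZ}\|\le e^{\delta t}$ for $t\ge0$. The same bound holds on complex $\ell^p$, because $|\zeta|^p$ is a constant multiple of $\int_0^{2\pi}|\operatorname{Re}(e^{i\theta}\zeta)|^p\,d\theta$. Expanding the exponentials, we find $C_0\ge0$ such that
$$\|I+tZ\|\le1+\delta t+C_0t^2\qquad(0\le t\le1).$$

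Let $t=1/N<\delta$. Let $v$ be the tester of Lemma 8 with $\alpha=\delta-t$, and put
$$w(z)=\frac{1+tz-\gamma tz^{-1}}{1+\delta t+C_0t^2}.$$
Then $\|w\|_{M^p}\le1$ and
$$\langle w,v\rangle=\frac{1+t(1-t)(\delta-t)}{1+\delta t+C_0t^2}\ge1-(C_0+2)t^2.$$
Since $s>1$, for large $N$ we also have
$$\|w\|_s\le\frac{1+(1+|\gamma|^s)t^s}{1+\delta t}\le e^{-\delta t/2}.$$

Set $Q=N+1$, $m=\lceil3N/\delta\rceil$ and $A=Q^m$, and define
$$W(z)=\prod_{i=0}^{m-1}w(z^{Q^i}),\qquad V(z)=\prod_{i=0}^{m-1}v(z^{Q^i}).$$
Property 1 is clear, and $V$ is a tester of length $A$ by Lemma 6(b). Each $L(w(z^{Q^i}))$ is a direct sum of copies of $L(w)$, so $\|W\|_{M^p}\le1$.

The exponents in $W$ are $\sum k_iQ^i$ with $|k_i|\le1$. Those in $V$ are $\sum l_iQ^i$ with $0\le l_i<N$. A sum $\sum_{i<m}e_iQ^i$ with integer digits $|e_i|\le N$ has modulus less than $A$, and it vanishes only if all its digits vanish. The exponents in $W$ have modulus less than $A/N$. These facts prove property 3, and they also give
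$$\|W\|_s=\|w\|_s^m\le e^{-3/2}<\tfrac14,\qquad\langle W,V\rangle=\langle w,v\rangle^m\ge1-m(C_0+2)t^2\ge1-C/N.\quad∎$$

**Proof of the lower bound in Theorem 1.** Fix a large integer $N_0\ge4C$. For $k\ge0$, let $A_k,V^{(k)},W^{(k)}$ be given by Lemma 9 with $N=N_0(k+1)^2$. Then
$$\prod_{i<k}\langle W^{(i)},V^{(i)}\rangle\ge1-\sum_{i\ge0}\frac1{4(i+1)^2}\ge\frac12.\tag{5}$$

We construct polynomials $\psi^{(k)}$ supported in $[1,B_k)$ and testers $u^{(k)}$ of length $B_k$. Start with $\psi^{(0)}=z$, $u^{(0)}=1+\kappa z$ and $B_0=2$. Given stage $k$, drop the index $k$ and define
$$\varphi(z)=\psi(z)+\psi(z^B),\qquad U(z)=u(z)u(z^B),$$
$$\psi^{(k+1)}(z)=W(z)\varphi(z^A),\qquad u^{(k+1)}(z)=V(z)U(z^A),\qquad B_{k+1}=AB^2 .$$
By Lemma 6(b), $u^{(k+1)}$ is a tester of length $B_{k+1}$. Since $\varphi$ is supported in $[1,B^2)$ and $W$ in $(-A/2,A/2)$, the polynomial $\psi^{(k+1)}$ is supported in $[1,B_{k+1})$. We track four quantities.

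*The coefficient norm halves.* The translates of the support of $W$ by multiples of $A$ are disjoint. Hence $\|\psi^{(k+1)}\|_s=\|W\|_s\|\varphi\|_s\le\frac12\|\psi\|_s$, and so $\|\psi^{(k)}\|_s\le2^{-k}$.

*The Hankel norm stays bounded.* Write $\psi^{(k+1)}(z)=\big(z^{-A}W(z)\big)\cdot\big(z^A\varphi(z^A)\big)$. The first factor is a polynomial in $z^{-1}$ of $M^p$ norm at most $1$. Lemma 5 gives
$$h_p(\psi^{(k+1)})\le h_p(z\varphi)\le h_p(\varphi)+\|\varphi\|_s\le h_p(\psi)+4\|\psi\|_s .$$
Therefore $h_p(\psi^{(k)})\le1+4\sum_{i\ge0}2^{-i}=9$.

*The pairing nearly doubles.* Apply (2), with base $B$, to each summand of $\varphi$. Since $u_0=1$, this gives $\langle\varphi,U\rangle=2\langle\psi,u\rangle$. Applying (2) with base $A$ then gives
$$\langle\psi^{(k+1)},u^{(k+1)}\rangle=2\langle W,V\rangle\langle\psi,u\rangle.$$
By (5), $\langle\psi^{(k)},u^{(k)}\rangle\ge\kappa2^{k-1}$.

*The logarithm of the degree nearly doubles.* We have $\log B_{k+1}=2\log B_k+\log A_k$, and $\log A_k$ grows at most polynomially in $k$. Hence
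$$2^{-k}\log B_k\le\log2+\sum_{i\ge0}2^{-i-1}\log A_i=:\Lambda<\infty.$$

Given $n\ge e^\Lambda$, take the largest $k$ with $\Lambda2^k\le\log n$. Then $B_k\le n$. We obtain a polynomial $\psi$ supported in $[1,n)$ and a tester $u$ of length $n$ with
$$h_p(\psi)\le9,\qquad\langle\psi,u\rangle\ge\frac{\kappa}{4\Lambda}\log n.\tag{6}$$
Now (1) gives the lower bound. For $n<e^\Lambda$, use $\nu_p\ge h_p$ and decrease $c_p$. ∎

**Proof of Corollary 4.** (a) The dyadic splitting of Section 2, applied to the strictly lower triangular part of $X$, gives the upper bound. For the lower bound, take $\psi$ as in (6) and $X=(\psi_{j-k})_{0\le j,k<n}$. Then $\beta(X)\le9$. Lemma 6(a), applied to $X-Y$ with $Y$ upper triangular, gives $d(X)\ge\frac12\langle\psi,u\rangle$. Small $n$ are covered by $d\ge\beta$.

(b) By Theorem 1, choose $\psi$ supported in $[1,n]$ with $h_p(\psi)=1$ and $\nu_p(\psi)\ge c_p\log n$. Put $b_i=\psi_{n-i}$ for $i<n$. Reversing the rows of $(b_{j-k})_{0\le j,k<n}$ gives the $n\times n$ section of $H(\psi)$, which contains all its nonzero entries. If $b$ is a power series with these initial coefficients, then $a(z)=z^nb(1/z)$ satisfies $H(a)=H(\psi)$ and $\|a\|_{M^p}=\|b\|_{M^p}$. ∎

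## 5. Nonnegative Hankel matrices

For $j\ge0$, let $\mu_j=\psi\mathbf 1_{[2^j,2^{j+1})}$ and $I_j=(-2^j,0]\cap\mathbb Z$. In this section, powers and products of sequences are pointwise, and $*$ denotes convolution.

**Lemma 10.** *Let $1<r<\infty$, and let $\psi\ge0$ be finitely supported in $[1,\infty)$. For $0\le f\in\ell^r(\mathbb Z)$,*
$$\sum_{j\ge0}\|\mu_j*(f\mathbf 1_{I_j})\|_r^r\le12\,[\psi]_{\min(r,2)}^r\,\|f\|_r^r .$$

*Proof.* First let $r\le2$. By homogeneity we may assume $3[\psi]_r^r=r-1$.

*Step 1: a telescoping sum.* For $g\ge0$ supported in $I_j$, put
$$E_j(g)=r\langle f^{r-1},g\rangle-\|g\|_r^r-\sum_{i\ge j}\|\mu_i*g\|_r^r .$$
This is a continuous function on a closed finite-dimensional cone, and it tends to $-\infty$ at infinity. Let $g_j$ be a maximizer. By Young's inequality, $0\le E_j(g_j)\le(r-1)\|f\|_r^r$. Since $I_j\subset I_{j+1}$,
$$E_{j+1}(g_{j+1})\ge E_{j+1}(g_j)=E_j(g_j)+\|\mu_j*g_j\|_r^r .$$
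Summing over $j$ gives
$$\sum_j\|\mu_j*g_j\|_r^r\le(r-1)\|f\|_r^r.\tag{7}$$

*Step 2: $f\mathbf 1_{I_j}$ is dominated by an average of translates of $g_j$.* Fix $j$ and write $g=g_j$. For $x\in I_j$, the right derivative of $E_j$ with respect to $g(x)$ is nonpositive. This says that
$$f(x)^{r-1}\le g(x)^{r-1}+\sum_{i\ge j}\sum_l\mu_i(l)\Big(\sum_{l'}\mu_i(l')g(x+l-l')\Big)^{r-1}.$$
Only terms with $|l-l'|<2^j$ contribute. For $l\ge2^j$ with $\psi_l>0$, put
$$b_l=\sum_{l'\ge2^j,\ |l'-l|<2^j}\psi_{l'}>0 .$$
Let $\rho_l$ be the probability measure with mass $\psi_{l'}/b_l$ at $l'-l$, for $l'$ in the same range. Summing over these $l$, we get
$$f(x)^{r-1}\le g(x)^{r-1}+\sum_{l}\psi_lb_l^{r-1}\big((\rho_l*g)(x)\big)^{r-1}\qquad(x\in I_j).\tag{8}$$

For $k\ge1$, let $m_k$ be the sum of $\psi$ over $[k2^j,(k+1)2^j)$, and set $m_0=0$. By Hölder's inequality,
$$\tau:=\sum_{l}\psi_lb_l^{r-1}\le\sum_{k\ge1}m_k(m_{k-1}+m_k+m_{k+1})^{r-1}\le3^{r-1}[\psi]_r^r\le r-1 .$$
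Define the probability measure
$$\rho=\frac1{1+\tau}\Big(\mathbf 1_{\{0\}}+\sum_l\psi_lb_l^{r-1}\rho_l\Big),$$
which does not depend on $x$. Since $t\mapsto t^{r-1}$ is concave, (8) gives $f^{r-1}\le(1+\tau)(\rho*g)^{r-1}$ on $I_j$. Hence
$$f\mathbf 1_{I_j}\le r^{1/(r-1)}\,\rho*g_j .$$

*Step 3: conclusion.* Convolutions commute, $\mu_j\ge0$, and convolution with $\rho$ is a contraction. Also $r^{r/(r-1)}\le4$ for $1<r\le2$. Therefore
$$\|\mu_j*(f\mathbf 1_{I_j})\|_r^r\le4\|\mu_j*g_j\|_r^r .$$
By (7), the sum over $j$ is at most $4(r-1)\|f\|_r^r=12[\psi]_r^r\|f\|_r^r$.

Now let $r>2$. Jensen's inequality gives
$$(\mu_j*(f\mathbf 1_{I_j}))^r\le\|\mu_j\|_1^{r-2}\,\big(\mu_j*(f^{r/2}\mathbf 1_{I_j})\big)^2 .$$
Since $\|\mu_j\|_1\le[\psi]_2$, the claim follows from the case $r=2$ applied to $f^{r/2}$. ∎

**Proof of Theorem 3.** *Upper bound.* By monotone convergence we may assume that $\psi$ is finitely supported. Let $H_-$ be the lower triangular part of $H(\psi)$, including the diagonal. Let $r\in\{p,q\}$ and $0\le x\in\ell^r(\mathbb N_0)$. Put $f(-k)=x_k$ for $k\ge0$, and $f=0$ elsewhere.

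In the sum $(H_-x)_n=\sum_{k\le n}\psi_{n+k+1}x_k$, the index $n+k+1$ ranges over $[n+1,2n+1]$. This range meets at most two of the intervals $[2^j,2^{j+1})$. If the index lies in $[2^j,2^{j+1})$, then $k<2^j$. So $(H_-x)_n$ is at most the sum of two of the numbers $(\mu_j*(f\mathbf 1_{I_j}))(n+1)$. Since $s\le\min(r,2)$, Lemma 10 gives
$$\|H_-x\|_r^r\le2^{r-1}\cdot12\,[\psi]_s^r\|x\|_r^r .$$
Thus $H_-$ has norm at most $12[\psi]_s$ on both $\ell^p$ and $\ell^q$. As $0\le H(\psi)\le H_-+H_-^{\mathsf T}$ entrywise, $h_p(\psi)\le24[\psi]_s$.

*Lower bound.* Let $x^{(m)}=(2m)^{-1/s}\mathbf 1_{[0,2m)}$, a unit vector of $\ell^s$. If $k\ge1$ and $(k-1)m\le n<km$, then
$$(H(\psi)x^{(m)})_n\ge(2m)^{-1/s}\sum_{km\le l<(k+1)m}\psi_l .$$
Hence
$$\sigma_s(\psi,m)\le2\|H(\psi)x^{(m)}\|_s\le2h_s(\psi)=2h_p(\psi).\tag{9}$$

*Compactness.* If $H(\psi)$ is compact on $\ell^p$, then it is compact on $\ell^s$, by transposition if necessary. Since $x^{(m)}\to0$ weakly, (9) gives $\sigma_s(\psi,m)\to0$.

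Conversely, suppose that $[\psi]_s<\infty$ and $\sigma_s(\psi,m)\to0$. Then $[\psi\mathbf 1_{(n,\infty)}]_s\to0$ as $n\to\infty$: the hypothesis controls all large $m$, and dominated convergence handles the finitely many others. By the upper bound, $H(\psi)$ is a norm limit of finite rank operators. ∎

## 6. Proof of Theorem 2

**(a)** An interval $[km,(k+1)m)$ with $k\ge1$ contains at most one power of $2$. So Theorem 3, applied to the sequence $(|\psi_k|)$, gives
$$h_p\Big(\sum_j\lambda_jz^{2^j}\Big)\le24\|\lambda\|_s.\tag{10}$$
Applying this to tails shows that $H(\psi)$ is compact when $\lambda\in\ell^s$. The first row and column of $H(\psi)$ show that $\lambda\in\ell^s$ is necessary even for boundedness.

If $\lambda\in\ell^1$, then $\psi\in M^p$. Conversely, choose unimodular $\omega_j$ with $\omega_j\lambda_j=|\lambda_j|$. By (4) and Lemma 6(b),
$$u(z)=\prod_{j=0}^N(1+\kappa\omega_jz^{2^j})$$
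is a tester, and $u_{2^j}=\kappa\omega_j$ for $j\le N$. Thus (1) gives $\kappa\sum_{j\le N}|\lambda_j|\le2\nu_p(\psi)$ for every $N$.

**(b)** We place lacunary blocks at separated scales, in the spirit of [10]. For $k\ge1$ put
$$N_k=2^k,\qquad D_1=1,\qquad R_k=2^{N_k}D_k,\qquad D_{k+1}=2R_k,$$
and define
$$b^{(k)}(z)=\frac1{N_k}\sum_{i=1}^{N_k}(-1)^iz^{2^i},\qquad a^{(k)}(z)=\Big(\frac1{D_k}\sum_{l=0}^{D_k-1}z^{-l}\Big)b^{(k)}(z^{D_k}),\qquad a=\sum_{k\ge1}a^{(k)} .$$
The polynomial $a^{(k)}$ is supported in $(D_k,R_k]$, and these intervals are disjoint. Also $\|a^{(k)}\|_1=1$ and $a^{(k)}(1)=0$.

*$H(a)$ is compact.* By Lemma 5 and (10),
$$h_p(a^{(k)})\le h_p(b^{(k)})\le24N_k^{1/s-1},$$
which is summable in $k$.

*$a$ belongs to $M^p$.* We use the Calderón–Zygmund theorem on $\mathbb Z$ [7, Chapter III]. It states that if a Laurent polynomial $g$ satisfies
$$\sup_\theta|g(e^{i\theta})|\le\Gamma,\qquad\sup_{y\ne0}\sum_{|x|>2|y|}|g_{x-y}-g_x|\le\Gamma,$$
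then $\|g\|_{M^p}\le C(p)\Gamma$.

For $0<|\theta|\le\pi$ we have
$$|a^{(k)}(e^{i\theta})|\le\min\Big(1,\ R_k|\theta|,\ \frac{\pi}{D_k|\theta|}\Big).$$
At most one $k$ satisfies $D_k<1/|\theta|<R_k$. The remaining terms are bounded by two geometric series, so the sum over $k$ is at most $3+2\pi$.

Similarly, $\sum_{|x|>2|y|}|a^{(k)}_{x-y}-a^{(k)}_x|$ vanishes if $R_k\le|y|$, and it is always at most $2\min(1,|y|/D_k)$. Its sum over $k$ is therefore at most $6$.

The partial sums of $\sum a^{(k)}$ are thus bounded in $M^p$. By Fatou's lemma, their coefficientwise limit $a$ lies in $M^p$.

*$a$ is not in $C_p+\overline{H^\infty_p}$.* If it were, then $\inf_P\nu_p(a-P)=0$, where $P$ runs over the Laurent polynomials. We show that $\nu_p(a-P)\ge\kappa/4$ for every $P$.

For a sequence $g$ and an integer $D\ge1$, put
$$g^{[D]}_m=\sum_{|l|<D}(1-|l|/D)\,g_{mD+l}.$$
Then $L(g^{[D]})=D^{-1}E^{\mathsf T}L(g)E$, where $E$ repeats each coordinate $D$ times. On $\ell^p$ we have $\|E\|=D^{1/p}$ and $\|E^{\mathsf T}\|=D^{1/q}$, so $\|g^{[D]}\|_{M^p}\le\|g\|_{M^p}$. For $m\ge1$, the number $g^{[D]}_m$ depends only on the coefficients of $g$ of positive index. Hence $\nu_p(g^{[D]})\le\nu_p(g)$.

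Take $g=a-P$ and $D=D_k$, with $k$ so large that $P$ has no exponent above $D$. Then $g$ agrees with $a^{(k)}$ on $(D,2R_k)$. Since $b^{(k)}$ has only even exponents,
$$g^{[D]}_m=\frac{D+1}{2D}\,b^{(k)}_m\qquad\text{for even }m\text{ with }2\le m<2^{N_k+1}.$$
By (4) and Lemma 6(b), $u=\prod_{i=1}^{N_k}(1+(-1)^i\kappa z^{2^i})$ is a tester. Its positive exponents are exactly these $m$. By (1),
$$2\nu_p(a-P)\ge\sum_{m\ge1}g^{[D]}_mu_m=\frac{D+1}{2D}\,\kappa\ge\frac\kappa2 .\qquad∎$$

## 7. Toeplitz+Hankel operators on $H^1$

In this section symbols are functions on the unit circle, and $P$ is the Riesz projection. As in [9], for a polynomial $f$ we set $T(a)f=P(af)$ and $H(b)f=P(b\bar z\tilde f)$, where $\tilde f(z)=f(\bar z)$.

**Theorem 11.**

*(a) Let $a$ be the indicator function of the upper half circle. Then $T(a)+H(za)$ is bounded on $H^1$, but neither summand is.*

*(b) If $a,b\in L^1$ and $T(a)+H(b)$ is compact on $H^1$, then $a=0$. Hence both summands are compact.*

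*Proof.* (a) An *atom* is a function of mean zero that is supported in an arc $I$ and bounded by $1/|I|$. We use the atomic description of $H^1$ [8]. Every $f\in H^1$ has the form $\lambda_0+\sum_{i\ge1}\lambda_i\alpha_i$, with atoms $\alpha_i$ and $\sum_{i\ge0}|\lambda_i|\le C\|f\|_{H^1}$. Moreover, $\|P\alpha\|_{H^1}\le C$ for every atom $\alpha$.

We have $T(a)+H(za)=PR$, where $Rf=a(f+\tilde f)$. This folding operator is familiar from Hardy spaces on domains [5], and it is bounded on $L^1$. Let $\alpha$ be an atom on $I$. Then $R\alpha$ has mean zero and is bounded by $2/|I|$. It is supported in the image of $I$ under the map $e^{i\theta}\mapsto e^{i|\theta|}$, $|\theta|\le\pi$, and this image is an arc of length at most $|I|$. So $\frac12R\alpha$ is an atom. Since also $R1=2a\in L^2$, the operator $PR$ is bounded on $H^1$.

It remains to show that $T(a)$ is unbounded. We have $\hat a_0=\frac12$, $\hat a_m=1/(\pi im)$ for odd $m$, and $\hat a_m=0$ otherwise. For $n$ divisible by $4$, let $f$ be the shifted Fejér kernel with $\hat f_k=\max(0,1-|k-n|/n)$, so that $\|f\|_{H^1}=1$. For $0\le j\le n/2$,
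$$\pi\operatorname{Im}\widehat{(af)}_j=\sum_{m>0,\ m\text{ odd}}\frac{\hat f_{j+m}-\hat f_{j-m}}m\ge\frac18 .$$
Indeed, all terms are nonnegative, and each of the $n/4$ terms with $n/2\le m\le n$ is at least $1/(2n)$. Hardy's inequality $\sum_{j\ge0}|\hat g_j|/(j+1)\le\pi\|g\|_{H^1}$ (see [15]) now gives $\|T(a)f\|_{H^1}\ge c\log n$. So $T(a)$ is unbounded, and therefore so is $H(za)$.

(b) Let $X=T(a)+H(b)$ and fix $m\in\mathbb Z$. For large $n$, the $(n+m)$-th Fourier coefficient of $Xz^n$ is $\hat a_m+\hat b_{2n+m+1}$, which tends to $\hat a_m$. It also tends to $0$, because the Riemann–Lebesgue lemma holds uniformly on the relatively compact set $\{Xz^n:n\ge0\}\subset L^1$. Hence $a=0$. ∎
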